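\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\Large\bf Preparing the State of a Black Hole\\[4pt] without Measuring It}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bekenstein showed that superradiant scattering can bring a Kerr-Newman black hole to prescribed parameters after a single initial set of measurements. I show that, in the same quasi-stationary approximation, this set can be dispensed with. One programme of irradiation, fixed beforehand, takes holes of unknown mass, charge, spin and axis as close as desired to the target, provided their masses do not exceed its irreducible mass. No larger mass bound is possible. The mechanism is a frequency-modulated wave of high multipole order, which heats small holes far more than large ones and so erases the memory of the initial area. If the horizon's angular velocity and potential are known, the area theorem is the only restriction, and the area need not be measured. With the help of Hawking radiation the mass bound can be lifted altogether.
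\end{abstract}

\section{Introduction}

A stationary black hole of Einstein-Maxwell theory is labelled by its mass $M$, charge $Q$ and angular momentum ${\bf J}$. Discussions of black holes usually take these as given. Bekenstein \cite{bek03} asked how one could make them assume prescribed values. The question is not trivial, because $M$ and ${\bf J}$ are hard to measure, and it has to be faced before one can speak of preparing a quantum black hole.

His answer rests on superradiance \cite{zeld,misner,bek73}. A bosonic wave is absorbed or amplified according as its frequency lies above or below a transition point, which is set by the hole's angular velocity $\Omega$ and electric potential $\Phi$. The hole is drawn toward that point. By shifting the frequency slowly one can therefore drag $\Omega$ and $\Phi$ to new values, while the horizon area $A$ stays nearly constant \cite{bek98}. The method calls for one initial set of measurements. Frequency sweeps give $\Phi$, $\Omega$ and the axis. The area must be found too, since dragging cannot correct it. For a charged hole Bekenstein inferred it with the help of the Coulomb field; for a neutral one he assumed that a method could be devised.

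Can one do without measurements entirely? The obstacle is the area. It can only grow \cite{hawk71}, and the transition points leave it undetermined. Moreover, the larger of two holes ordinarily absorbs more, so that feeding them drives their masses further apart. I shall show that the obstacle is overcome by the very irreversibility which slow dragging is meant to suppress. A small hole follows a change of frequency less promptly than a large one, and gains more area in consequence. This can be made to bring all holes to the same area.

I know of no earlier measurement-free procedure. Optimal transformations of black holes in finite time have been studied \cite{bravetti,gruber}, as has spin-up by a monochromatic wave \cite{pantig}. Exact solutions with prescribed final parameters have also been constructed \cite{luk,kehle}. In these works the starting point is known or chosen. Steering a whole family of systems with one signal is a familiar aim elsewhere, under the names of ensemble control \cite{li} and all-to-one control \cite{pechen}. The loss mechanism I use is the analog of Debye's for a dielectric \cite{debye}.

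After fixing the framework (Sec.~\ref{sec:frame}), I treat the simplest case, a Schwarzschild hole of unknown mass (Sec.~\ref{sec:S}). I then remove an unknown charge and spin (Sec.~\ref{sec:erase}) and assemble the procedure for a generic Kerr-Newman hole (Sec.~\ref{sec:KN}). Finally I turn Hawking radiation to advantage (Sec.~\ref{sec:H}). Like those of Ref.~\cite{bek03}, the results concern slow evolution along the Kerr-Newman family under weak waves; they are not theorems about the full Einstein equations. Units are such that $G=c=1$.

\section{Irradiating the hole}
\label{sec:frame}

A state is a triple $x=(M,Q,{\bf J})$, always subextremal. Put $a=J/M$ and $r_+=M+\sqrt{M^2-Q^2-a^2}$, and define the irreducible mass $m$ by $A=4\pi(r_+^2+a^2)=16\pi m^2$. Then \cite{CR}
\begin{align}
M^2&=\left(m+\frac{Q^2}{4m}\right)^2+\frac{J^2}{4m^2},\label{CR}\\
dM&=\Theta\,dm+\Omega\,dJ+\Phi\,dQ,\label{first}
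\end{align}
where $\Omega=a/4m^2$, $\Phi=Qr_+/4m^2$ and $\Theta=4\kappa m$, with $\kappa$ the surface gravity. Subextremality is the condition $\Theta>0$, or $Q^4+4J^2<16m^4$. Bars will denote the parameters of the target.

As in Ref.~\cite{bek03}, the hole is at rest at the center of a distant radiator. The radiator commands a scalar field of negligible rest mass, whose quanta have charge $\hbar q$. The magnitude of $q$ is arbitrary, and either sign is available. It also commands a neutral massless scalar field ($q=0$), which I use in place of light because light mixes with gravitational waves near a charged hole. Every wave below has definite parity, and so exerts no net force.

Consider a partial wave of frequency $\omega>0$ and spheroidal indices $l,\mu$ about the hole's axis, and let
\begin{equation}
k=\omega-\mu\Omega-q\Phi .
\end{equation}
In the tortoise coordinate $r_*$ the radial equation is $\psi''+U\psi=0$. The function $U$ is real, and tends to $k^2$ at the horizon and to $\omega^2$ at infinity. Let the solution that behaves as $e^{-ikr_*}$ at the horizon have incoming and outgoing amplitudes $Z_{\rm in}$, $Z_{\rm out}$ at infinity. Constancy of the Wronskian gives $\omega(|Z_{\rm in}|^2-|Z_{\rm out}|^2)=k$, so the absorbed fraction is
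\begin{equation}
\Gamma_{l\mu}=\alpha k,\qquad \alpha=\frac{1}{\omega|Z_{\rm in}|^2}>0 .\label{alpha}
\end{equation}
If $n/\hbar$ quanta arrive per unit time,
\begin{equation}
\dot M=n\omega\Gamma_{l\mu},\qquad \dot Q=nq\Gamma_{l\mu},\qquad \dot J=n\mu\Gamma_{l\mu},\qquad \Theta\dot m=n\alpha k^2\ge0 .\label{rates}
\end{equation}
The contributions of different partial waves to these rates add. For a wave not aligned with the hole, the vector $\dot{\bf J}$ is the difference between the incident and scattered fluxes of angular momentum.

The Wronskian relation shows that $Z_{\rm in}\neq0$ when $k\ge0$. For a neutral field $Z_{\rm in}\ne0$ at every real $\omega\ne0$, on any subextremal Kerr-Newman hole \cite{civin}. Near a state at which no $Z_{\rm in}$ vanishes I take the rates to be smooth functions of $x$, as is usual in the quasi-stationary description.

Not knowing $a$, the radiator cannot emit a spheroidal harmonic. It emits a spherical harmonic $Y_{j\mu}$, and I shall need only $\mu=j$ or $j=1$. When the axes agree, such a wave contains the partial waves $l=j,j+2,\ldots$ with weights $W_l$ summing to unity. Its absorbed fraction is $\Gamma=\sum W_l\Gamma_{l\mu}$, which is again a positive multiple of $k$.

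For a neutral wave on a Kerr hole, at fixed $l$ and as $\omega\to0$, one has Starobinskii's formula \cite{staro}. In Page's form \cite{page} it reads
\begin{equation}
\Gamma_{l\mu}=b_l^2\,\frac{2k}{\kappa}\left(\frac{A\kappa\omega}{2\pi}\right)^{2l+1}\prod_{i=1}^{l}\left(1+\frac{k^2}{i^2\kappa^2}\right)[1+o(1)],\label{staro}
\end{equation}
with $b_l=(l!)^2/[(2l)!\,(2l+1)!!]$. Here and below, error terms are uniform on compact sets of subextremal holes.

The admixture of higher $l$ is harmless. The angular operator differs from the spherical one by the bounded term $a^2\omega^2\sin^2\theta$, which changes $j$ by at most two at each order of perturbation theory. Hence $W_j\to1$, and the total weight of $l\ge j+2i$ is $O(\omega^{4i})$. The Appendix shows that $|\Gamma_{l\mu}|\le1$ for all $l$ when $\omega$ is small. Take $i=j+1$, and apply Eq.~(\ref{staro}) to the finitely many lower $l$. The result is
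\begin{equation}
\Gamma=\Gamma_{j\mu}\,[1+o(1)]+o(\omega^{2j+2}).\label{leak}
\end{equation}

By a {\it programme\/} I mean a finite sequence of waves whose angular forms, frequencies and intensities are specified beforehand as functions of time. If all intensities are reduced by a common factor, and time is stretched by the same factor, the hole follows the same path. Any programme can thus be made as weak and slow as the approximation demands, and I may choose the unit of time at will.

Let $f$ be a continuous map defined on a compact set $K$ of states. I call $f$ {\it attainable\/} if, for every $\delta>0$, some programme takes each $x\in K$ to within $\delta$ of $f(x)$. I call it {\it stably\/} attainable if, in addition, the rates are smooth along all these trajectories. That is so whenever only neutral waves, or charged waves with $k\geq0$, are involved. The following rule will let me join stages together.

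\medskip\noindent
{\it If $f_1$ is attainable on $K$, and $f_2$ is stably attainable on $f_1(K)$, then $f_2\circ f_1$ is attainable on $K$.}
\medskip

To see this, choose the second programme first, with error $\delta/2$. Solutions of a smooth differential equation depend continuously on their initial data. The end state of this programme is therefore defined and uniformly continuous on a neighborhood of the compact set $f_1(K)$, in the full five-dimensional space of states. Now choose the first programme so accurately that its error displaces that end state by less than $\delta/2$. Small residual charges, and small residual spins in any direction, are all covered by this argument.

\section{Preparing a Schwarzschild state}
\label{sec:S}

Suppose we are given a Schwarzschild hole, and know only that its mass $M_0$ lies in an interval $[M_-,M_+]$ with $M_->0$. I shall prove the following.

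\medskip\noindent
{\it For any $\bar m>0$, the map that replaces $M_0$ by $\max(M_0,\bar m)$, leaving the hole Schwarzschild, is stably attainable.}
\medskip

The idea is simple. A slowly rotating hole has moment of inertia $4m^3$, while by Eq.~(\ref{staro}) its coupling to a wave of multipole $j$ goes as $m^{2j+2}$. It therefore relaxes to the transition point at a rate $\lambda\propto m^{2j-1}$. If the frequency is swung slowly up and down, the hole lags by an amount proportional to $1/\lambda$. The dissipated power then goes as $m^3/\lambda\propto m^{4-2j}$, which for large $j$ falls steeply with the size of the hole.

To make this precise, send in a neutral wave $Y_{jj}$, with $j\ge2$, of frequency and intensity
\begin{equation}
\omega=jw,\qquad w=\epsilon\,(2+\sin t),\qquad n=\frac{g}{2^{2j+2}j^2b_j^2\,\omega^{2j+1}} .\label{prog}
\end{equation}
Here $g$ and $\epsilon$ are positive constants. Keep the wave on for the time
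\begin{equation}
T=\frac{g\,\bar m^{\,p}}{2p\,\epsilon^2},\qquad p\equiv 2j-3 .\label{T}
\end{equation}
Nothing in Eqs.~(\ref{prog}) and (\ref{T}) refers to the actual hole. I first let $\epsilon\to0$ with $j$ and $g$ fixed. The estimates are made for $M_-\le m\le M_++2\bar m$, and I shall check that $m$ stays in this range.

By symmetry the spin remains along the wave's axis. From Eq.~(\ref{rates}), $\dot M=w\dot J$ and $\Theta\dot m=(w-\Omega)\dot J$. So long as $\Omega=O(\epsilon)$, the relation $\Omega=J/4Mm^2$ then gives
\begin{equation}
\dot\Omega=\left[\frac{1}{4m^3}+O(\epsilon^2)\right]\dot J .
\end{equation}
Since $\dot J$ has the sign of $w-\Omega$, the angular velocity never leaves $[0,3\epsilon]$. The scaled lag $u=(w-\Omega)/\epsilon$ thus obeys $|u|\le3$.

In this regime $\kappa\to1/4m$, $A\kappa/2\pi\to2m$ and $\Theta\to1$. Equations (\ref{staro}), (\ref{leak}) and (\ref{prog}) give $\dot J=nj\Gamma=\epsilon\,[4gm^{2j+2}u+o(1)]$, whence
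\begin{align}
\dot u&=\cos t-\lambda u+o(1),\qquad \lambda\equiv g\,m^{2j-1},\label{udot}\\
\dot m&=\epsilon^2\left[4g\,m^{2j+2}u^2+o(1)\right].\label{mdot}
\end{align}
The errors are uniform in $t$ and $M_0$.

With $m$ frozen and the error dropped, Eq.~(\ref{udot}) has the periodic solution
\begin{equation}
u_m(t)=\frac{\cos(t-\varphi)}{\sqrt{1+\lambda^2}},\qquad \tan\varphi=\frac1\lambda .
\end{equation}
Evaluate this with the actual $m(t)$, and let $e=u-u_{m(t)}(t)$. Because $\dot m=O(\epsilon^2)$, we have $\dot e=-\lambda e+o(1)$. Now $\lambda\geq\lambda_-\equiv gM_-^{2j-1}$, so that at all times
\begin{equation}
|e|\le 4\exp(-\lambda_-t)+o(1).\label{e}
\end{equation}

Next introduce the increasing function
\begin{equation}
H(m)=m^p-\frac{p}{(p+4)\,g^2\,m^{p+4}},\qquad H'(m)=\frac{p\,(1+\lambda^2)}{g^2\,m^{2j+2}} .
\end{equation}
By Eq.~(\ref{mdot}),
\begin{equation}
\dot H=\frac{2p\,\epsilon^2}{g}\,\Big[1+\cos(2t-2\varphi)+O(e)+o(1)\Big].\label{Hdot}
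\end{equation}
The time integral of the cosine is bounded. Indeed, integration by parts leaves boundary terms and an integral bounded by the total variation of $\varphi$, and this is at most $\pi/2$ because $m$ is monotonic. With Eq.~(\ref{e}) it follows that
\begin{equation}
H(m(t))=H(M_0)+\bar m^{\,p}\,\frac tT+o(1),\qquad 0\le t\le T .\label{Hlaw}
\end{equation}
Since $H(m)-H(M_0)\ge m^p-M_0^p$, this shows that $m\le M_++\bar m+o(1)$. The hole therefore never leaves the assumed range.

At the end $J=O(\epsilon)$ and $M=m+O(\epsilon^2)$. Equation (\ref{Hlaw}) gives
\begin{equation}
\left|M^p-M_0^p-\bar m^{\,p}\right|\le g^{-2}M_-^{-p-4}+o(1).
\end{equation}
By taking $g$ large, and then $\epsilon$ small, we thus come as close as we please to a Schwarzschild hole of mass
\begin{equation}
M=\left(M_0^{\,p}+\bar m^{\,p}\right)^{1/p},\qquad p=2j-3 .\label{law}
\end{equation}
This exceeds $\max(M_0,\bar m)$ by a fraction of at most $1/p$. As $j$ is at our disposal and only a neutral wave was used, the claim is proved.

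For a hole lighter than the target the convergence is much faster. Equation (\ref{law}) gives
\begin{equation}
0\le\frac{M-\bar m}{\bar m}\le\frac1p\left(\frac{M_0}{\bar m}\right)^p .
\end{equation}
With $j=10$ and $M_0\le\bar m/2$, for instance, the right side is below $5\times10^{-7}$. The information about $M_0$ leaves with the scattered wave, which nobody needs to examine. The process is, however, slow and wasteful: only a fraction $O(\epsilon^{2j+2})$ of the incident wave is exchanged with the hole. I have not tried to optimize it.

\section{Erasing charge and spin}
\label{sec:erase}

Now let the hole have unknown charge, and unknown spin about an unknown axis. Low-frequency waves can remove both while exchanging almost no energy. That a static scalar field brakes a rotating hole is an old result \cite{press}. What I need is a statement uniform over the unknown parameters.

\medskip\noindent
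{\it On any compact set of states, the map $(M,Q,{\bf J})\mapsto(M,0,{\bf 0})$ is attainable.}
\medskip

Begin with a steady charged wave that is spherical at infinity, with $q>0$ and $\omega=qw$. It has $\mu=0$ about every axis, so ${\bf J}$ does not change, and
\begin{equation}
\dot Q=nq^2\alpha\,(w-\Phi),\qquad \dot M=w\dot Q .
\end{equation}
Here $\alpha$ is the weighted sum of the coefficients (\ref{alpha}).

The segments along which $Q$ is reduced to zero at fixed $M$ and ${\bf J}$ form a compact subextremal set. Work in a compact neighborhood of that set. There $\Phi/Q=r_+/4m^2$ exceeds some $\rho>0$. At fixed $w$, $\alpha$ also has a positive lower bound $\alpha_-$. This is because the nodeless $l=0$ harmonic has $W_0>0$, and its $Z_{\rm in}$ is continuous and hence bounded.

Outside the interval $0\le Q\le2w/\rho$, the charge therefore moves toward that interval at a speed of at least $nq^2\alpha_-w$. Every hole enters the interval within a common finite time, and never leaves it. The mass has changed by $w\,\Delta Q=O(w)$, so for small $w$ the path does stay in the chosen neighborhood. Thus $(M,Q,{\bf J})\mapsto(M,0,{\bf J})$ is attainable.

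Only a lower bound on $\alpha$ was used. If $Z_{\rm in}$ vanished at some point of the superradiant range, $dt/dQ$ would merely vanish there. Since this stage comes first, it need not be stable.

We are left with a Kerr hole. Irradiate it with the three neutral waves $Y_{1\mu}$, mutually incoherent, each with frequency $\omega$ and intensity $n=\omega^{-3}$. This mixture is invariant under rotations. The hole's axis therefore stays fixed, and we may refer $\mu$ to that axis without knowing it. As $\omega\to0$, Eqs.~(\ref{staro}) and (\ref{leak}) give for each of the three waves
\begin{equation}
n\Gamma=-\mu\gamma\,\Omega+o(1),\qquad \gamma=\frac{\kappa^2+\Omega^2}{18}\left(\frac{A}{2\pi}\right)^3 .
\end{equation}
Summing over $\mu$,
\begin{equation}
\dot J=-2\gamma\Omega+o(1),\qquad \dot M=O(\omega).
\end{equation}
On a compact set $2\gamma\Omega\ge cJ$ for some $c>0$. Hence $J(t)\le J(0)e^{-ct}+o(1)$, while $M$ changes by $O(\omega t)$. Choose the duration long, and then $\omega$ small. This shows that $(M,0,{\bf J})\mapsto(M,0,{\bf 0})$ is stably attainable. The joining rule of Sec.~\ref{sec:frame} completes the proof.

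\section{Preparing a generic Kerr-Newman state}
\label{sec:KN}

It remains to take a Schwarzschild hole of mass $\bar m$ to the target. This is done by Bekenstein's dragging. He verified by computer algebra that the transition point attracts the hole. I give a direct proof, which also bounds the gain in area.

Write Eq.~(\ref{CR}) as $M^2=X^2+Y^2$, with $X=m+Q^2/4m$ and $Y=J/2m$. At fixed $m$,
\begin{equation}
d^2M=\frac{(X\,dY-Y\,dX)^2}{M^3}+\frac{X\,dQ^2}{2mM}.
\end{equation}
This form is positive definite, so $M$ is strictly convex in $(Q,J)$.

Let the radiator emit a steady spherical charged wave of frequency $q\Phi_c$, or a steady neutral wave $Y_{11}$ of frequency $\Omega_c$ aligned with the hole, or both. Denote by $y$ those of $(Q,J)$ that are being driven, by $F$ the conjugate potentials among $(\Phi,\Omega)$, and by $F_c$ their chosen values. With $v=F_c-F$, Eq.~(\ref{rates}) becomes
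\begin{equation}
\dot y=Dv,\qquad \dot M=F_c\cdot\dot y,\qquad \Theta\dot m=v\cdot Dv,
\end{equation}
where $D$ is diagonal and positive.

Call a subextremal state with $F=F_c$ locked. Let $h(m)$ be the value of $M-F_c\cdot y$ in the locked state of irreducible mass $m$, any undriven parameter being held fixed. By Eq.~(\ref{first}), $h'(m)$ equals $\Theta$ in that state, and is positive. By strict convexity,
\begin{equation}
B\equiv M-F_c\cdot y-h(m)\quad\hbox{satisfies}\quad c_1|v|^2\le B\le c_2|v|^2
\end{equation}
near the locked states, with $c_1,c_2>0$. But $M-F_c\cdot y$ is conserved, so $\dot B=-h'\dot m\le-c_3B$ with $c_3>0$. A hole with a small initial mismatch $v_0$ therefore locks exponentially. Since $h$ can grow by no more than the initial $B$,
\begin{equation}
|v|\le C|v_0|,\qquad 0\le\Delta m\le C|v_0|^2 .\label{lock}
\end{equation}
The constant $C$ is uniform on compact sets of locked states, and does not depend on $D$.

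To drag the hole, move $F_c$ along a path in $N$ equal steps, waiting at each until $|v|\le1/N$. By Eq.~(\ref{lock}) each step raises $m$ by $O(N^{-2})$. The total gain is $O(1/N)$, as is usual for a staircase process \cite{salamon}.

Starting from the Schwarzschild hole of mass $\bar m$, first drag $\Phi$ from zero to $\bar Q/2\bar m$ with the charged wave alone, taking $q$ of the sign of $\bar Q$. Then drag $\Omega$ from zero to $\bar\Omega$ with the neutral wave alone, about the prescribed axis. Omit the first leg if $\bar Q=0$, and the second if $\bar J=0$. The limiting path has $Q^4+4J^2\le\bar Q^4+4\bar J^2<16\bar m^4$, so it is subextremal throughout.

The final state has $m=\bar m$, $Q=\bar Q$ and $\Omega=\bar\Omega$, up to errors $O(1/N)$. By convexity these values determine $J$, so it is within $O(1/N)$ of the target. In the first leg the hole moves along a line toward the transition point and never crosses it, so the charged wave always has $k>0$. The passage to the target is therefore stably attainable.

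Now join the stages. Section \ref{sec:erase} takes $(M,Q,{\bf J})$ to $(M,0,{\bf 0})$. Section \ref{sec:S} takes this to $(\bar m,0,{\bf 0})$ if $M\le\bar m$. Dragging then takes it to the target. We have proved the main result.

\medskip\noindent
{\bf Theorem 1.} {\it Let the target $(\bar M,\bar Q,\bar{\bf J})$ be subextremal, with irreducible mass $\bar m$. Let $K$ be any compact set of subextremal Kerr-Newman holes with $M\le\bar m$, their charges, spins and axes being otherwise arbitrary. For every $\delta>0$ there is a programme, depending only on $K$, the target and $\delta$, which brings every hole in $K$ to within $\delta$ of the target.}
\medskip

The mass bound cannot be raised. A Schwarzschild hole with $M>\bar m$ has more area than the target, and by Eq.~(\ref{rates}) no programme brings it arbitrarily close. Thus if all we know of a hole is a range of masses, and a margin from extremality, it can be prepared {\it if and only if\/} that range does not extend above $\bar m$. Since $M<2m$, the theorem covers in particular all holes with $A\le\bar A/4$, and all Kerr holes with $A\le\bar A/2$.

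Holes with $m\le\bar m<M$ are allowed by the area theorem, but are not covered by Theorem 1. The reason is that Sec.~\ref{sec:erase} turns their rotational and electric energy into area. I do not know whether a classical programme can deal with all of them with no information. They can be dealt with using only the frequency sweeps of Ref.~\cite{bek03}.

\medskip\noindent
{\bf Theorem 2.} {\it Let $K$ be a compact set of subextremal holes with a common potential $\Phi_0$, angular velocity $\Omega_0$ and axis. If they all have $A\le\bar A$, the conclusion of Theorem 1 holds for $K$. Neither the area nor the mass nor the charge need be known.}
\medskip

To prove it, set $r_+=2m\cos\chi$ and $a=2m\sin\chi$, so that $\Omega=\sin\chi/2m$ and $\Phi=Q\cos\chi/2m$. The subextremality condition $r_+^2>a^2+Q^2$ becomes
\begin{equation}
8m^2\Omega^2<1,\qquad \Phi^2<(1-4m^2\Omega^2)(1-8m^2\Omega^2).
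\end{equation}
If this holds for $(\Phi_0,\Omega_0)$, it holds for $(s\Phi_0,s\Omega_0)$ with $0\le s\le1$. The same straight path is thus open to every hole in $K$, whatever its $m$.

Drag both potentials along this path, from $s=1$ to a small $s_0>0$, omitting either wave if its potential vanishes. The locked states form a compact set on which $k=0$. For large $N$, Eq.~(\ref{lock}) keeps the holes close to this set, where the rates are smooth. Each hole ends within $O(s_0)+O(1/N)$ of the Schwarzschild hole with its own initial irreducible mass. That mass is at most $\bar m$, so Sec.~\ref{sec:S} and the final dragging apply as before.

Theorem 2 covers every initial area admitted by Bekenstein's method. It uses fewer measurements, and removes the need for the area determination that he left open for neutral holes.

\section{Enlisting the Hawking radiance}
\label{sec:H}

In Ref.~\cite{bek03} Hawking radiation \cite{hawk75} is a disturbance to be overpowered. Here it can do useful work, because it lowers the area, and the stage of Sec.~\ref{sec:S} keeps it from lowering it too far.

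I include its mean effect by adding to $\dot x$ a term $\hbar\,\xi(x)$, with $\xi$ assumed locally Lipschitz. I consider small $\hbar$ at fixed $q$. Equivalently, the holes are large in Planck units, with $qM$ held fixed. For massless emitted species, a Schwarzschild hole stays Schwarzschild in the mean and obeys \cite{page}
\begin{equation}
\dot M=-\frac{\hbar\beta}{M^2},\label{evap}
\end{equation}
with $\beta$ a positive constant. Programmes may now contain dark intervals, with durations of the form $\tau/\hbar$.

\medskip\noindent
{\bf Theorem 3.} {\it With the mean Hawking drift included, and for all sufficiently small $\hbar$, the conclusion of Theorem 1 holds for any compact set $K$ of subextremal holes, with no condition on their masses. How small $\hbar$ must be depends on $K$, the target and $\delta$.}
\medskip

Consider first any one of the programmes constructed above, already slowed down as far as necessary. Its duration does not depend on $\hbar$. In a stable stage the new term therefore shifts the end state by $O(\hbar)$, by Gronwall's inequality. In the discharge stage it adds $O(\hbar)$ to each rate. For small $\hbar$ this is less than the minimum speed found in Sec.~\ref{sec:erase}, so the argument there is unchanged. All the earlier maps thus remain attainable in the limit $\hbar\to0$. So does the joining rule, since the end states of a stable stage converge uniformly on a neighborhood.

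A dark interval of duration $\tau/\hbar$ realizes the flow of $\xi$ for a time $\tau$, which depends continuously on the initial state. By Eq.~(\ref{evap}), on Schwarzschild holes it is the map $M^3\mapsto M^3-3\beta\tau$. Choose $3\beta\tau=\bar m^3/2$.

Now erase charge and spin, and apply the stage of Sec.~\ref{sec:S}. In the limiting maps all holes are then Schwarzschild, with $\bar m\le M\le\max(M_+,\bar m)$, where $M_+$ is the largest mass in $K$. None of them can evaporate completely in one dark interval. A dark interval followed by the stage of Sec.~\ref{sec:S} has the effect
\begin{equation}
M^3\;\longmapsto\;\max\left(M^3-\tfrac12\bar m^3,\ \bar m^3\right).
\end{equation}
After any number of such rounds exceeding $2(M_+/\bar m)^3$, every hole has $M=\bar m$. Dragging then brings it to the target. Only finitely many stages have been joined, so the theorem follows.

Theorem 3 concerns the mean drift only. The fluctuations of the emitted and absorbed quanta must set a limit to the sharpness of the prepared state, and I have not determined that limit.

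\section*{Appendix: bounding the higher partial waves}

I show that $|\Gamma_{l\mu}|\le1$ for all $l$, for a neutral wave of fixed $\mu$ and small $\omega$, uniformly on a compact set of subextremal Kerr holes. Boundedness over all frequencies for each Kerr hole is proved in Ref.~\cite{DRS}; the special case needed here is elementary.

For $k\ge0$ the claim is immediate. For any finite number of $l$'s it follows from Eq.~(\ref{staro}). So let $k<0$ and let $l$ be large. With $\Delta=r^2-2Mr+a^2$,
\begin{equation}
U=\omega^2-\frac{\Lambda\Delta}{(r^2+a^2)^2}-\frac{4Mra\mu\omega-a^2\mu^2}{(r^2+a^2)^2}-\frac{\Delta\,[a^2\Delta+2Mr(r^2-a^2)]}{(r^2+a^2)^4},
\end{equation}
where the separation constant satisfies $\Lambda\ge l(l+1)$. The last two terms are $O(r^{-3})$ and their $r$ derivatives are $O(r^{-4})$. The function $\Delta/(r^2+a^2)^2$ is positive outside the horizon. It has positive slope at $r_+$, and slope $\sim-2r^{-3}$ at infinity.

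Hence there are fixed radii $r_1<r_2$ such that, for large $\Lambda$, $U$ decreases for $r<r_1$, increases for $r>r_2$, and is below $-c\Lambda$ between them. It has exactly two zeros, at $r_*=s_1$ and $r_*=s_2>s_1$.

The quantity $E=|\psi'|^2+U|\psi|^2$ obeys $E'=U'|\psi|^2$. Comparing its values at the zeros with its limits at the horizon and at infinity gives
\begin{equation}
|\psi'(s_1)|^2\le2k^2,\qquad |\psi'(s_2)|^2\le2\omega^2\left(|Z_{\rm in}|^2+|Z_{\rm out}|^2\right).
\end{equation}
Let $\phi$ be the real solution with $\phi(s_1)=1$ and $\phi'(s_1)=0$. Inside the barrier $\phi''=|U|\phi$, so $\phi\ge1$ and $\phi'(s_2)\ge c'\Lambda$ for some $c'>0$.

Now $\psi'(s_2)$ equals $\psi(s_1)\phi'(s_2)$ plus a real multiple of $\psi'(s_1)$. Also ${\rm Im}(\psi^*\psi')=|k|$. Therefore
\begin{equation}
c'\Lambda\,|k|\le{\rm Im}\left[\psi'(s_2)^*\,\psi'(s_1)\right]\le2|k|\,\omega\left(|Z_{\rm in}|^2+|Z_{\rm out}|^2\right)^{1/2}.
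\end{equation}
Since $|Z_{\rm out}|^2=|Z_{\rm in}|^2+|k|/\omega$ and $\omega|k|$ is bounded, it follows for large $\Lambda$ that $|Z_{\rm in}|^2\ge(c'\Lambda/4\omega)^2$. By Eq.~(\ref{alpha}), $|\Gamma_{l\mu}|\le16\,\omega|k|/(c'\Lambda)^2\le1$.

\end{document}
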